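\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[authoryear,square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informal}{Theorem (Informal)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hmu}{\hat\mu}

\title{The Price of Not Knowing the Prior\\ in Incentivized Exploration Is Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that learns from myopic users has to persuade them to explore, and what persuades them depends on their prior. Existing mechanisms are built from information about this prior, or else give approximate incentives to agents who do not know when they arrive.

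We give one mechanism, depending only on the number of arms $K$, for agents who know their arrival times and best respond exactly. Suppose that for some arbitrarily correlated prior, a mechanism tailored to it explores all arms in $\tau$ rounds with incentive slack $\gamma$. Then ours explores all arms in $\poly(K,\tau,1/\gamma)$ rounds, in every equilibrium. For every non-degenerate prior, its welfare is within $O(\sqrt{KT})$ plus a prior-dependent constant of that of the best tailored mechanism. When agents hold different private priors under which every arm can be explored and can be best, its regret on every reward sequence is $O(\sqrt{KT})$ plus a polynomial in the parameters of these conditions.
\end{abstract}

\section{Introduction}

A bandit algorithm learns about an arm only if somebody pulls it. On a recommendation platform the arms are pulled by users, each of whom visits once and takes whichever arm looks best to her. The platform can influence this choice because it has seen earlier outcomes and she has not. \citet{KMP} and \citet{MSS} showed that this advantage can be enough for learning. The platform sends a message that usually reports good news about an arm and is occasionally a bluff, and if bluffs are rare enough the user acts on it.

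What counts as good news, and how rare is rare enough, are properties of the user's prior. The fastest known mechanism, due to \citet{SS}, computes its policy from a fully known prior that is independent across arms. Platforms do not have this knowledge. \citet{RBR} therefore ask what a \emph{prior-agnostic} platform can achieve. They show that weighted regret bounds make obedience an approximate equilibrium, provided that agents are sufficiently unsure of their position in the sequence. That uncertainty lets an early agent, about whose options the platform knows nothing, believe that she is probably a late one. It leaves open the question in the classical model, where exploration has to be started by agents who know that they are early:
\begin{quote}
\emph{How much does a platform lose by knowing nothing about the prior?}
\end{quote}

One might expect the loss to be exponential. Under a correlated prior, the news that makes an untried arm attractive can be an arbitrary event in the data from the other arms, and a wrong guess about this event need not give any hint about the right one. We show that the loss is only polynomial. A single mechanism explores, for every prior, within a polynomial of the time needed by a mechanism designed for that prior. We measure the latter with an incentive slack $\gamma$, and the polynomial also depends on $1/\gamma$. Our own guarantee uses no slack, no favorable tie-breaking and no warm start. It holds in every equilibrium.

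The main idea is that the mechanism never has to find the right event. It guesses. A sparsity argument shows that some persuasive event has a short description, so the guess is right with probability $2^{-\poly}$. This almost never happens, but later agents know that it could have. They assign a tiny probability to the platform holding data on a new arm, and this makes a message about that arm's data credible at a comparably tiny rate. Bluffing at that rate doubles the probability that the data exists. After polynomially many doublings the probability is substantial and the arm really is explored. In effect, the exponential search is carried out in the agents' reasoning.

Doubling needs good news that is not itself exponentially rare, and this again depends on the prior. Here the mechanism learns from refusals. It reports that the new arm has outperformed the average of the arms that earlier agents chose instead of it. A potential argument of the kind used for regret matching shows that there can be only polynomially many refusals.

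Once the data has been collected, we run a bandit algorithm whose recommendations stay informative whether or not other agents follow them. This gives two further results. For a common prior, the mechanism attains the best welfare that any mechanism can, up to $O(\sqrt{KT})$ and a constant, even if some arms cannot be explored. For conflicting private priors, it has the minimax regret rate against arbitrary reward sequences. Unlike \citet{RBR}, we treat only agents who believe that reward means do not drift, although these beliefs may be wrong. Our polynomials have high degree, and we have not tried to reduce it.

\section{Related Work}

Hiding exploration inside exploitation goes back to \citet{KMP} and \citet{MSS}. The ``detail-free'' algorithm of \citet{MSS} needs a common product prior, the order of the prior means, and numerical bounds derived from the prior. Its guarantees can be exponential in $K$. \citet{MSSW} explore every explorable action given a known, possibly correlated prior.

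The closest work technically is that of \citet{SS}. For known independent priors they characterize the explorable arms and determine the exploration time up to a polynomial, and they pose the extension to correlated priors as an open problem. We take two ideas from them: that the probability of exploration can grow exponentially, and that the rate of growth is governed by a max-min quantity, which is our margin $G$. Their mechanism computes its starting event and its max-min policy from the prior. Ours replaces these computations by a guess and by learning from refusals. Showing agents fabricated data appears in \citet{SimS}, where the fabrication is computed from the prior. Chains of reasoning that start at a very unlikely event are familiar from \citet{Rub}. Our refusal bound adapts the potential argument of \citet{Bla} and \citet{HM}.

Several papers weaken the assumptions on beliefs. Besides \citet{RBR}, whose explorability assumption we reuse, \citet{IMSW} disclose subhistories to frequentist agents, and \citet{CCS} study when sublinear regret is possible if agents choose undominated actions, allowing arbitrary tie-breaking and sets of priors. \citet{LL} and \citet{BBCMG} learn to persuade a receiver with an unknown prior from her responses. There the sender observes a fresh state in each round. In our problem the state is drawn once, and the sender learns about it only by persuading.

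\section{Background and Notation}

There is a set $A$ of $K\ge2$ arms. In each round $t=1,2,\dots$:
\begin{enumerate}
\item The mechanism sends a message $m_t$ from a finite set, based on the history and its own coins.
\item Agent $t$, who knows $t$ and the mechanism but observes only $m_t$, chooses an arm $a_t$.
\item She receives $u_t(a_t)$, where $u_t\in\{0,1\}^K$. The mechanism observes $a_t$ and $u_t(a_t)$.
\end{enumerate}
A \emph{prior} is any distribution $P$ on $[0,1]^K$. An agent with prior $P$ believes that $\mu\sim P$ and that, given $\mu$, the rewards $u_t(a)$ are independent Bernoulli variables with means $\mu_a$. We allow general messages because no recommendation made in round one can be obeyed under all priors.

A \emph{pure strategy} maps messages to arms. A \emph{conjecture} of agent $t$ is a distribution over the pure strategies of agents $1,\dots,t-1$, independent of $\mu$, the rewards and the mechanism's coins. A prior and a conjecture determine her posterior after each message of positive probability. A \emph{best response} chooses an arm of highest posterior mean after every such message.

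\begin{definition}[Equilibrium]
Let all agents have prior $P$ and draw their pure strategies independently. They are in \emph{$\gamma$-equilibrium} if, after every message of positive probability, each agent chooses only arms whose posterior mean is within $\gamma$ of the highest. Posteriors are computed from the actual strategies. An \emph{equilibrium} is a $0$-equilibrium.
\end{definition}

Equilibria exist for every tie-breaking rule, by induction on $t$. Our benchmark is the following.

\begin{definition}[Exploration Time]
For $\gamma\in(0,1]$, a prior $P$ is \emph{$(\tau,\gamma)$-explorable} if there is a mechanism, which may depend on $P$, such that in each of its $\gamma$-equilibria all arms are played by round $\tau$ with probability at least $1/2$.
\end{definition}

\begin{remark}
Any incentive-compatible algorithm that samples all arms in $\tau$ rounds, and whose recommendations are better than the alternatives by more than $\gamma$ in conditional expectation, meets this definition. Some slack is needed. If $\mu_1\equiv1/2$ and $\E\mu_2=1/2$, obedient agents will try arm 2, but every mechanism also has an equilibrium in which nobody does.
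\end{remark}

Agents with private priors cannot be expected to know one another's strategies. For them we use a version of cautious rationalizability \citep{Pea}.

\begin{definition}[Rational System]
A \emph{rational system} for a class of priors $\cP$ is a sequence $\Sigma_1,\Sigma_2,\dots$ of nonempty sets of pure strategies with the following property. Each $\sigma_t\in\Sigma_t$ is a best response for some $P\in\cP$ and some conjecture whose support is $\Sigma_1\times\dots\times\Sigma_{t-1}$.
\end{definition}

One example keeps all such strategies at each $t$. Another consists of the supports of any equilibrium among agents with priors $P_1,P_2,\dots\in\cP$. Our guarantee will hold for every profile in every rational system.

For a reward sequence $u$ fixed in advance, and for a prior $P$ and a set $S\subseteq A$, we write
\[
\mathrm{Reg}_T(u)=\max_{a\in A}\E\sum_{t\le T}\bigl(u_t(a)-u_t(a_t)\bigr),\qquad
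\mathrm{BReg}_T(S)=T\,\E\max_{a\in S}\mu_a-\E\sum_{t\le T}\mu_{a_t}.
\]
We write $Q(S)$ for the distributions on $S$, $\mu_q=\sum_aq_a\mu_a$, $\mu_S=(\mu_a)_{a\in S}$, and $x_+=\max\{x,0\}$.

\section{One Mechanism Explores for Every Prior}

\subsection{Preliminaries}

Let $D^n$ be a $K\times n$ table whose entries in row $a$ are, given $\mu\sim P$, independent Bernoulli variables with mean $\mu_a$. Let $D^n_S$ be its rows in $S$. A \emph{test} is a function from tables to $[0,1]$, thought of as the probability of sending a message. Two properties of a prior will matter. The first says that data on $S$ can make some other arm attractive.

\begin{definition}[Open and Closed Sets]
A nonempty set $S\subseteq A$ is \emph{$k$-open} if there are $j\notin S$ and a test $g$ with
\[
\E\bigl[(\mu_j-\mu_b)\,g(D^k_S)\bigr]\ge2^{-k}\qquad\text{for all }b\in S.
\]
It is \emph{open} if it is $k$-open for some $k$, and \emph{closed} otherwise. In particular, $A$ is closed.
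\end{definition}

A $k$-open set is also $k'$-open for all $k'\ge k$. Note that the advantage is allowed to be exponentially small in $k$. The second property measures how attractive $j$ can be made using data on $j$ itself.

\begin{definition}[Margin, Complexity]
For nonempty $S$ and $j\notin S$, the \emph{margin} is
\[
G(j,S)=\min_{q\in Q(S)}\E(\mu_j-\mu_q)_+.
\]
The \emph{complexity} $\kappa(P)$ is the least integer $k\ge1$ such that every open set is $k$-open and every positive margin is at least $1/k$.
\end{definition}

There are finitely many sets, so $\kappa(P)$ is always finite. Our welfare theorem excludes exact ties.

\begin{definition}[Regular Prior]
A prior is \emph{regular} if the coordinates of $\mu$ are almost surely distinct and in $(0,1)$, and there are no $S$, $j\notin S$ and $q\in Q(S)$ with $\E[\mu_j\mid\mu_S]=\mu_q$ almost surely.
\end{definition}

For example, every product of atomless distributions is regular. Our theorem on private priors uses the following assumption instead.

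\begin{assumption}\label{ass}
There are $\alpha,\Delta>0$ and $k$ such that, for every $P\in\cP$:
\begin{enumerate}
\item[(i)] $\Pr[\mu_a\ge\max_{b\ne a}\mu_b+\Delta]\ge\alpha$ for every arm $a$;
\item[(ii)] every nonempty $S\subsetneq A$ is $k$-open.
\end{enumerate}
\end{assumption}

Part (i) is the assumption of \citet{RBR} for stationary beliefs. Openness is necessary once agents know their arrival times. If (i) holds and some $S\ne A$ is closed, then by Lemma~\ref{lem:closed} every mechanism has an equilibrium with $\mathrm{BReg}_T(A)\ge\alpha\Delta T$.

\subsection{Main Theorems}

The three theorems concern the same mechanism $\cM$, whose only input is $K$. We state them formally in Section~\ref{sec:proofs}.

\begin{informal}[Exploration Time]
If the common prior is $(\tau,\gamma)$-explorable, then $\cM$ explores all arms in $\poly(K,\tau,1/\gamma)$ rounds in every equilibrium.
\end{informal}

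\begin{informal}[Welfare]
If the common prior $P$ is regular, then every equilibrium of $\cM$ has welfare within $O(\sqrt{KT})+C_P$ of the best equilibrium of the best mechanism for $P$.
\end{informal}

\begin{informal}[Private Priors]
Under Assumption~\ref{ass}, rational play of $\cM$ has regret $O(\sqrt{KT})+\poly(K,k,1/\alpha,1/\Delta)$ on every reward sequence.
\end{informal}

The rate $\sqrt{KT}$ cannot be improved even if the mechanism chooses the arms itself \citep{ACFS}.

\subsection{The Mechanism}

Epoch $r\ge0$ consists of rounds $2^r,\dots,2^{r+1}-1$ and uses nothing from earlier epochs. Let $N=\lfloor2^{r/18}/2\rfloor$. If $N<K$, the epoch sends only empty messages. Otherwise it has two phases.

\paragraph{Phase I.}
Some rounds are secretly designated as \emph{probes}. The message in a probe is chosen without looking at any reward, and the resulting reward is stored under the arm that the agent chose. All other rewards in this phase are discarded. An arm $a$ is \emph{ready} once $N$ rewards are stored for it. The first $N$ form row $a$ of a table $D$, and $\hmu_a$ is their average.

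The phase opens with $KN$ probes carrying the empty message, after which some arm is ready. Then come $N$ \emph{cycles} of equal length. Let $S$ be the set of arms that are ready when a cycle starts. If $S=A$, the cycle sends only empty messages. Otherwise it runs stages $s=0,1,\dots,M$, where $M=6N^5$. Let $\theta_s=2^{s-M}$, and let $R_s$ be the set of arms ready at the end of stage $s$. Nonempty messages in this phase are called \emph{flags}.

\medskip\noindent\emph{Stage $0$ (guessing)} has $KN$ rounds. Let $B=3N^2$. In each round, independently, draw tables $d_1,\dots,d_K\in\{0,1\}^{S\times[N]}$ and integers $c_1,\dots,c_K\in\{0,\dots,2^B-1\}$ uniformly, and set
\begin{equation}\label{eq:guess}
g(D)=\frac1K\sum_{i=1}^Kc_i2^{-B}\,\one[D_S=d_i].
\end{equation}
With probability $2^{-B}$ the round is a probe and gets the flag $(S,g)$. Otherwise it gets this flag with probability $g(D)$, and the empty message with the remaining probability.

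\medskip\noindent\emph{Stage $s\ge1$ (doubling)} has $N^2$ windows of $N$ rounds each. At its start, draw independently a uniform \emph{target} $j\in A\setminus S$, a uniform \emph{mode} in $\{\mathrm{max},\mathrm{list}\}$, and a coin that is heads with probability $\theta_s$. The stage is \emph{active} if the coin is heads or $j\in R_{s-1}$. An inactive stage sends only empty messages.

In an active stage, put $X_b=\hmu_j-\hmu_b$. The test of a window is
\begin{equation}\label{eq:tests}
g=\one[X_b>0\text{ for all }b\in S]\ \text{ in max mode},\qquad
g=\frac{(X_{b_1}+\dots+X_{b_\ell})_+}{N^2}\ \text{ in list mode}.
\end{equation}
Here $b_1,\dots,b_\ell$ are the \emph{refusals} so far: the arms of $S$ chosen at the probes of earlier windows of this stage, with repetition. The flag of the window names $S$, $j$, the mode and, in list mode, the refusals. One uniformly random round of the window is a probe and gets the flag. If $j\in R_{s-1}$, each other round gets the flag with probability $g(D)$. All remaining messages are empty.

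\medskip
Phase I lasts $KN+N(KN+6N^8)\le7N^9\le2^{r/2}$ rounds.

\paragraph{Phase II.}
Now let $S$ be the set of arms ready at the end of Phase I. We run Tsallis-INF \citep{ZS} on $S$, with added uniform exploration and a rule for disobedience. Let $L_0=0$. In the $i$-th round of the phase, compute
\[
w_i=\operatorname*{argmin}_{w\in Q(S)}\Bigl\{\langle w,L_{i-1}\rangle-2\sqrt i\sum_a\sqrt{w_a}\Bigr\},\qquad
p_i=(1-\varepsilon_i)w_i+\varepsilon_i\,\mathrm{Unif}(S),
\]
where $\varepsilon_i=\min\{1/2,\sqrt{K/i}\}$. Draw $I_i\sim p_i$ and send $(S,I_i)$. Define $y_i(a)$ to be the reward of arm $a$ in this round if the agent's strategy chooses $a$ after $(S,a)$, and $(\hmu_a-N^{-1/3})_+$ if it does not. The mechanism can compute $y_i(I_i)$. It sets $L_i=L_{i-1}+z_i$, where
\[
z_i(a)=(1-y_i(a))\,\one[I_i=a]/p_i(a).
\]

\subsection{Auxiliary Lemmas}

We first extract information about the prior from the existence of a fast tailored mechanism.

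\begin{lemma}\label{lem:benchmark}
Let $P$ be $(\tau,\gamma)$-explorable. Then every nonempty $S\subsetneq A$ is $k$-open for $k=\lceil\tau\log_2(1+1/\gamma)+\log_2(2K)\rceil$, and all margins are at least $\gamma/(2\tau)$. Hence $\kappa(P)\le\lceil2\tau/\gamma+\log_2(2K)\rceil$.
\end{lemma}
\begin{proof}
Fix $S$ and run the tailored mechanism. Let each agent play the best arm of $S$ if it is within $\gamma$ of the best arm overall, and the best arm overall if not. This is a $\gamma$-equilibrium, and
\begin{equation}\label{eq:slack}
\E\bigl[(\mu_j-\mu_b)\one[a_t=j]\bigr]\ge\gamma\Pr[a_t=j]\qquad\text{for all }j\notin S,\ b\in S.
\end{equation}
For each $j\notin S$, some $t\le\tau$ has $\Pr[a_t=j]\ge1/(2\tau)$. Averaging \eqref{eq:slack} over $b\sim q$ gives $\E(\mu_j-\mu_q)_+\ge\gamma/(2\tau)$, which is the margin bound.

For openness, let $\eta\ge0$ be the maximum of $\min_{b\in S}\E[(\mu_j-\mu_b)g(D^\tau_S)]$ over $j\notin S$ and tests $g$. Generate the reward of the $n$-th play of arm $a$ from entry $(a,n)$ of $D^\tau$. Let $F_t$ be the event that an arm outside $S$ is played by round $t$, and let $f_t=\Pr[F_t]$.

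Until play leaves $S$ it depends on $\mu$ only through $D^\tau_S$. So the conditional probability of $\{a_t=j\}\setminus F_{t-1}$ given $(\mu,D^\tau)$ is a test of $D_S^\tau$, and for some $b\in S$ this event contributes at most $\eta$ to the left side of \eqref{eq:slack}. Thus
\[
\gamma\Pr[a_t=j]\le\eta+\Pr[a_t=j,\ F_{t-1}].
\]
Summing over $j\notin S$ gives $\gamma(f_t-f_{t-1})\le K\eta+f_{t-1}$, that is, $f_t+K\eta\le(1+1/\gamma)(f_{t-1}+K\eta)$. Since $f_0=0$ and $f_\tau\ge1/2$, we get $\eta\ge(1+1/\gamma)^{-\tau}/(2K)\ge2^{-k}$. Finally, $k\ge\tau$.
\end{proof}

The next lemma identifies closed sets as the obstacles to exploration. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:closed}
A nonempty set $S$ is closed if and only if for every $j\notin S$ there is $q\in Q(S)$ with $\E[\mu_j\mid\mu_S]\le\mu_q$ almost surely. If $S$ is closed, every mechanism has an equilibrium in which only arms of $S$ are played. If $P$ is also regular, this is true of every equilibrium.
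\end{lemma}

We turn to Phase I in a fixed epoch. Its \emph{control history} consists of the random draws that determine probes, guesses, targets, modes and coins, together with the arms chosen at probes. The control history determines the ready sets, which stages are active, and the content of every flag. We complete unfilled rows of $D$ with fresh samples.

\begin{lemma}\label{lem:indep}
For fixed strategies, the law of the control history does not depend on the rewards. Under any prior and conjecture, the control history is independent of $(\mu,D)$, which has the law of $(\mu,D^N)$.
\end{lemma}
\begin{proof}
The message at a probe is determined by the control history so far. The arm chosen is determined by this message and the agent's strategy. By induction, the control history is a function of the random draws and the strategies alone. In particular, the stored rewards are selected without reference to any reward. Given $\mu$ and the control history, they are therefore independent Bernoulli variables.
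\end{proof}

\begin{lemma}[Guessing]\label{lem:guess}
Suppose that a cycle starts with ready set $S$, and that each agent in stage $0$ best responds to the flags naming $S$ under a prior for which $S$ is $N$-open. Then, given the earlier control history, $R_0\ne S$ with probability at least $\theta_0$.
\end{lemma}
\begin{proof}
Fix one agent, and let $j$ and $g_0$ witness that $S$ is $N$-open for her. For each table $d$, let $v_d\in[-1,1]^S$ have coordinates $\E[(\mu_j-\mu_b)\one[D_S=d]]$. The vector $2^{-|S|N}\sum_dg_0(d)v_d$ lies in the convex hull of $0$ and the $v_d$. All its coordinates are at least $2^{-(|S|+1)N}\ge2^{-N^2}$. By Carath\'eodory's theorem it equals $\sum_{i=1}^K\lambda_iv_{d_i}$ for some tables $d_i$ and some $\lambda_i\in[0,1]$, since $|S|+1\le K$.

Choose $c_i$ with $|c_i2^{-B}-\lambda_i|\le2^{-B}$. The resulting test $g$ in \eqref{eq:guess} satisfies, for all $b\in S$,
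\[
\E[(\mu_j-\mu_b)g(D)]\ge2^{-N^2}/K-2^{-B}\ge2\cdot2^{-B}.
\]
By Lemma~\ref{lem:indep}, whatever her conjecture, the likelihood of the flag $(S,g)$ given $(\mu,D)$ is proportional to $2^{-B}+(1-2^{-B})g(D)$. Integrating $\mu_j-\mu_b$ against it gives at least $-2^{-B}+2(1-2^{-B})2^{-B}>0$. So on this flag she chooses an arm outside $S$.

There are at most $2^{K(KN+B)}\le2^{4N^3}$ guesses. Her round is thus a probe with this guess with probability at least $2^{-4N^3-B}\ge2^{-6N^3}$. This happens in all $KN\le N^2$ rounds with probability at least $2^{-6N^5}=\theta_0$. In that case $KN$ rewards are stored outside $S$, so a new arm is ready.
\end{proof}

Next we show that a small chance of progress in one stage makes the flags of the next stage credible. We will use the following bounds, which hold because $\hmu_a$ has variance at most $1/(4N)$ given $\mu$:
\begin{equation}\label{eq:noise}
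\E|X_b-(\mu_j-\mu_b)|\le1/\sqrt N,\qquad
\E\max_b|X_b-(\mu_j-\mu_b)|\le\sqrt{K/N}.
\end{equation}

\begin{lemma}[Credibility]\label{lem:flag}
Let $N\ge1600K^4$. Consider an agent in stage $s\ge1$ of a cycle. Suppose that under her conjecture, given that the cycle started with ready set $S$, the event $R_{s-1}\ne S$ has probability at least $\theta_{s-1}/(4K)$. Let $j\notin S$ maximize $x_j=\Pr[j\in R_{s-1}\mid S]$.

Consider a flag of positive probability that names $S$ and $j$ and has test $g$. Assume that its mode is max, or that she conjectures that agents draw their strategies independently. If some $b\in S$ is a best response to this flag, then
\[
\E[X_b\,g]\le2/\sqrt N,
\]
where the expectation is under her prior.
\end{lemma}
\begin{proof}
By a union bound, $x_j\ge\theta_{s-1}/(4K^2)=\theta_s/(8K^2)$. Let $H$ be the event that the stage is active and that this is the flag of her window. Let $\pi=\Pr[j\in R_{s-1}\mid H]$.

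In max mode, $H$ says only that the cycle started with $S$, that the target and mode are as named, and that the stage is active. Hence
\[
\pi=\frac{x_j}{x_j+(1-x_j)\theta_s}\ge\frac1{1+8K^2}\ge\frac1{9K^2}.
\]
In list mode, $H$ also specifies the refusals. Given $S$, $j$, the mode and that the stage is active, the refusals are a function of this stage's probe positions and of the strategies of this stage's agents. These are independent of $R_{s-1}$, so $\pi$ has the same value.

Her round is the probe of its window with probability $1/N$, independently of the earlier control history. By Lemma~\ref{lem:indep}, the likelihood of the flag given $(\mu,D)$ is therefore
\[
\Pr[H]\Bigl(\frac1N+\Bigl(1-\frac1N\Bigr)\pi\,g(D)\Bigr).
\]
If $b$ is a best response, the integral of $\mu_j-\mu_b$ against this likelihood is at most zero. As $\mu_j-\mu_b\ge-1$, it follows that
\[
\E[(\mu_j-\mu_b)g]\le\frac1{(N-1)\pi}\le\frac{18K^2}N\le\frac1{\sqrt N}.
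\]
Now apply \eqref{eq:noise}.
\end{proof}

The two tests in \eqref{eq:tests} are designed so that this inequality holds never, or not often.

\begin{lemma}[Refusals]\label{lem:refusal}
Fix a prior, a nonempty set $S$ and an arm $j\notin S$.
\begin{enumerate}
\item[(a)] Suppose that Assumption~\ref{ass}(i) holds and $N\ge(5K/(\alpha\Delta))^3$. Then the max test satisfies $\E[X_bg]>2/\sqrt N$ for every $b\in S$.
\item[(b)] Suppose that $G(j,S)\ge1/k$ and $N\ge1600k^4$. Let $b_1,\dots,b_\ell\in S$ with $\ell\le N^2$, and let $g_i$ be the list test for $b_1,\dots,b_{i-1}$. If $\E[X_{b_i}g_i]\le2/\sqrt N$ for all $i\le\ell$, then $\ell\le N^2/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $X_bg\ge(\min_{c\in S}X_c)_+$. By \eqref{eq:noise}, the expectation of the right side is at least $\alpha\Delta-\sqrt{K/N}$, which exceeds $2/\sqrt N$.

(b) Let $Z_i=X_{b_1}+\dots+X_{b_i}$, so that $(Z_{i-1})_+=N^2g_i$. Using $(z+x)_+^2\le z_+^2+2z_+x+x^2$,
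\[
\E(Z_i)_+^2\le\E(Z_{i-1})_+^2+4N^{3/2}+1.
\]
Hence $\E(Z_\ell)_+^2\le5N^{3/2}\ell$. For a lower bound, assume $\ell\ge1$ and let $q$ be the empirical distribution of the list. By \eqref{eq:noise},
\[
\E(Z_\ell)_+\ge\ell\bigl(\E(\mu_j-\mu_q)_+-1/\sqrt N\bigr)\ge\ell/(2k).
\]
Jensen's inequality gives $\ell^2/(4k^2)\le5N^{3/2}\ell$. So $\ell\le20k^2N^{3/2}\le N^2/2$.
\end{proof}

\begin{lemma}[Phase I]\label{lem:phase1}
Consider either of the following settings.
\begin{enumerate}
\item[(E)] The agents play an equilibrium for a prior $P$ that is $(\tau,\gamma)$-explorable or regular, and $N\ge1600\max\{K,\kappa(P)\}^4$.
\item[(R)] The agents play a profile from a rational system for a class satisfying Assumption~\ref{ass}, and $N\ge\max\{1600K^4,\,1600k^4,\,(5K/(\alpha\Delta))^3\}$.
\end{enumerate}
With probability at least $1-e^{-\sqrt N}$, the ready set at the end of Phase I is closed. In setting (R), and for explorable $P$, this means that it equals $A$.
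\end{lemma}
\begin{proof}
Fix a cycle. Let $h$ be any control history of positive probability that leads to the start of this cycle with an open ready set $S$. We prove by induction on $s$ that
\begin{equation}\label{eq:induct}
\Pr[R_s\ne S\mid h]\ge\theta_s/(4K).
\end{equation}
In setting (R) we prove this for all profiles of the system simultaneously. There, conjectures have full support, so every agent of the cycle assigns positive probability to $S$. The case $s=0$ is Lemma~\ref{lem:guess}. Let $s\ge1$. Averaging the inductive hypothesis over histories, and over the profiles in an agent's conjecture, shows that Lemma~\ref{lem:flag} applies to every agent of stage $s$.

\emph{Setting (R).} By Lemmas~\ref{lem:flag} and~\ref{lem:refusal}(a), each agent of the stage has at least one target for which she answers the max flag with an arm outside $S$. Condition on heads and max mode, which together have probability $\theta_s/2$. The target is uniform and independent of the probe positions, so each probe is answered outside $S$ with probability at least $1/K$.

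The fraction of such probes lies in $[0,1]$ and has mean at least $1/K$. It is therefore at least $1/(2K)$ with probability at least $1/(2K)$. In that case at least $N^2/(2K)\ge KN$ rewards are stored outside $S$, and a new arm is ready. This proves \eqref{eq:induct}.

\emph{Setting (E).} All agents of the stage have the correct conjecture, so Lemma~\ref{lem:flag} gives the same arm $j$ for all of them. We claim that $G(j,S)\ge1/\kappa(P)$. It suffices to show that $G(j,S)>0$, which for explorable $P$ is Lemma~\ref{lem:benchmark}.

Suppose that $P$ is regular and $G(j,S)=0$. Then $\mu_j\le\mu_q$ almost surely for some $q\in Q(S)$. By regularity the inequality is strict with positive probability. Because of the probes, every flag has likelihood bounded away from zero, so $j$ is not a best response to any flag. Then $j$ cannot become ready during this cycle. This contradicts $x_j>0$ and proves the claim.

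With probability at least $\theta_s/(2K)$, independently of the past, the coin is heads, the mode is list and the target is $j$. By Lemma~\ref{lem:flag}, the refusals in the stage then satisfy the hypothesis of Lemma~\ref{lem:refusal}(b). At least $N^2/2\ge KN$ probes are therefore answered outside $S$, and a new arm is ready. This proves \eqref{eq:induct}.

\emph{Repeating the cycle.} Since $\theta_M=1$, a cycle that starts with an open set enlarges it with conditional probability at least $1/(4K)$. A closed ready set never changes: either it is $A$, or $P$ is regular and Lemma~\ref{lem:closed} applies. So if the final set is open, all $N$ cycles started with open sets and fewer than $K$ of them succeeded. By a Chernoff bound, this has probability at most
\[
\Pr[\mathrm{Bin}(N,1/(4K))<K]\le e^{-N/(32K)}\le e^{-\sqrt N}.\qedhere
\]
\end{proof}

Finally, we record what is needed from Phase II. The proof uses standard bandit arguments and is in Appendix~\ref{app}. For $i>4K$, put
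\[
e_i=2KN^{-1/3}+6\bigl(K^3/(i-1)\bigr)^{1/4}.
\]

\begin{lemma}[Phase II]\label{lem:phase2}
\leavevmode
\begin{enumerate}
\item[(a)] Fix the pure strategies, the reward sequence and the outcome of Phase I. For all $a\in S$ and all $n$, we have $\E\sum_{i\le n}(y_i(a)-y_i(I_i))\le8\sqrt{Kn}$.
\item[(b)] Under any prior and any conjecture, $\E[\max_{a\in S}\mu_a-\mu_{I_i}\mid S]\le e_i$ for all $i>4K$.
\item[(c)] Suppose that under the agent's prior, with probability at least $\alpha$, arm $a\in S$ exceeds all other arms of $S$ by at least $\Delta$. Suppose also that $N\ge(5K/(\alpha\Delta))^3$ and $i>i_0:=1+K^3(12/(\alpha\Delta))^4$. Then after the message $(S,a)$ in round $i$ she strictly prefers $a$ to every other arm of $S$.
\end{enumerate}
\end{lemma}

\subsection{Proofs of Main Theorems}\label{sec:proofs}

The polynomials and the constants in $O(\cdot)$ below are universal. We repeatedly use the fact that the epochs preceding the first one with $N\ge N_0$ have total length $O(N_0^{18})$, as does that epoch itself.

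\begin{theorem}[Exploration Time]\label{thm:time}
Let $P$ be $(\tau,\gamma)$-explorable. In every equilibrium of $\cM$:
\begin{enumerate}
\item[(a)] For all $n\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$ every arm is played $n$ times within $\poly(K,\tau,1/\gamma,n,\ln(1/\delta))$ rounds.
\item[(b)] For all $\epsilon\in(0,1)$, we have $\mathrm{BReg}_T(A)\le\epsilon T$ whenever $T\ge\poly(K,\tau,1/\gamma,1/\epsilon)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:benchmark}, $N_1=1600\max\{K,\kappa(P)\}^4$ is $O((K+\tau/\gamma)^4)$. For (a), apply Lemma~\ref{lem:phase1} to the first epoch with $N\ge\max\{N_1,n,\ln^2(1/\delta)\}$.

For (b), consider an epoch with $N\ge\max\{N_1,(16K/\epsilon)^3\}$. Phase I ends with $S=A$ except with probability $e^{-\sqrt N}\le\epsilon/8$. A best-responding agent does at least as well in expectation as she would by playing $I_i$. By Lemma~\ref{lem:phase2}(b), each round of Phase II with $i>1+K^3(48/\epsilon)^4$ thus contributes at most $\epsilon/8+e_i\le3\epsilon/8$ to the regret. Up to time $T$, the other rounds of such epochs number $O(\sqrt T+K^3\epsilon^{-4}\log T)$. The earlier epochs have polynomial total length, and (b) follows.
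\end{proof}

\begin{theorem}[Welfare]\label{thm:welfare}
Let $P$ be regular. There is a smallest closed set $A^*$, and the following hold.
\begin{enumerate}
\item[(a)] In every equilibrium of every mechanism, only arms of $A^*$ are played. Hence $\mathrm{BReg}_T(A^*)\ge0$.
\item[(b)] In every equilibrium of $\cM$, we have $\mathrm{BReg}_T(A^*)\le O(\sqrt{KT})+C_P$ for all $T$, where $C_P$ depends only on $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A^*$ be the intersection of all closed sets. Part (a) follows from Lemma~\ref{lem:closed}. In particular, the ready set of $\cM$ is always contained in $A^*$. For large $N$, Lemma~\ref{lem:phase1} shows that it ends up closed with probability at least $1-e^{-\sqrt N}$, and it then equals $A^*$. So $A^*$ is closed.

Call an arm of $A^*$ a \emph{contender} if it is the best arm of $A^*$ with positive probability. The coordinates of $\mu$ are distinct and there are finitely many arms. So there are $\alpha,\Delta>0$ such that each contender exceeds the rest of $A^*$ by $\Delta$ with probability at least $\alpha$. By (a) and Lemma~\ref{lem:phase2}(c), in all sufficiently late epochs the message $(A^*,a)$ is obeyed whenever $a$ is a contender and $i>i_0$.

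In such an epoch, consider the event that $S=A^*$ and $|\hmu_a-\mu_a|\le N^{-1/3}$ for all $a\in S$. It fails with probability at most $e^{-\sqrt N}+2Ke^{-2N^{1/3}}$, which is below $2^{-r}$ for large $r$. On this event, condition on $\mu$, the pure strategies and Phase I. The mean of $y_i(a)$ is then at most $\mu_a$ for every $a\in S$. It equals $\mu_a$ for the best arm of $A^*$ when $i>i_0$, since that arm is almost surely a contender. Lemma~\ref{lem:phase2}(a) now gives, for every $n$,
\[
\E\sum_{i\le n}\Bigl(\max_{a\in A^*}\mu_a-\mu_{I_i}\Bigr)\le i_0+8\sqrt{Kn}.
\]
Remove the conditioning, and recall that each agent does at least as well in expectation as by playing $I_i$. Any initial segment of the epoch contributes at most $2^{r/2}+1+i_0+8\sqrt{K2^r}$ to the regret. This is $O(\sqrt{K2^r})$ once $2^{r/2}\ge i_0$. Sum over the epochs with $2^r\le T$, and let $C_P$ be the total length of the finitely many epochs we excluded.
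\end{proof}

\begin{theorem}[Private Priors]\label{thm:private}
Let $\cP$ satisfy Assumption~\ref{ass}. For every profile in every rational system of $\cM$ for $\cP$, every reward sequence $u$ and every $T$,
\[
\mathrm{Reg}_T(u)\le O(\sqrt{KT})+\poly(K,k,1/\alpha,1/\Delta).
\]
\end{theorem}
\begin{proof}
Consider an epoch in which $N$ satisfies the condition in Lemma~\ref{lem:phase1}(R), $2^{r/2}\ge i_0$, and $e^{-\sqrt N}\le2^{-r}$. All other epochs together have length $\poly(K,k,1/\alpha,1/\Delta)$.

By Lemma~\ref{lem:indep}, the conclusion of Lemma~\ref{lem:phase1} holds under the true rewards $u$. So Phase I ends with $S=A$ except with probability $2^{-r}$. By full support, every agent of Phase II assigns positive probability to each message $(A,a)$. By Lemma~\ref{lem:phase2}(c) she obeys it if $i>i_0$. For those $i$, the vector $y_i$ is the true reward vector and the arm played is $I_i$.

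By Lemma~\ref{lem:phase2}(a), the expected regret to any fixed arm over any initial segment of the epoch is at most $2^{r/2}+1+2i_0+8\sqrt{K2^r}=O(\sqrt{K2^r})$. Summing over the epochs with $2^r\le T$ completes the proof.
\end{proof}

\section{Concrete Bounds for Structured Priors}

For independent priors, $\E[\mu_j\mid\mu_S]=\E\mu_j$, and the essential infimum of $\mu_q$ is linear in $q$. Lemma~\ref{lem:closed} then says that $S$ is closed exactly when each $j\notin S$ has some $b\in S$ with $\mu_b\ge\E\mu_j$ almost surely. This is the pairwise dominance condition of \citet{SS}. Theorem~\ref{thm:welfare} thus extends their description of the explorable arms to regular correlated priors.

The parameters of Theorem~\ref{thm:private} are also easy to bound. For $C\ge1$, let $\cP_C$ consist of all mixtures of product distributions whose marginal densities on $[0,1]$ lie between $1/C$ and $C$.

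\begin{corollary}
For every profile in every rational system of $\cM$ for $\cP_C$, and every reward sequence $u$,
\[
\mathrm{Reg}_T(u)\le O(\sqrt{KT})+\poly(K,C).
\]
\end{corollary}
\begin{proof}
First take a product prior, and let $x=1/(2CK)$. We have $\Pr[\mu_a\ge1-x/2]\ge x/(2C)$. All other means are at most $1-x$ with probability at least $1-KCx=1/2$. So Assumption~\ref{ass}(i) holds with $\alpha=x/(4C)$ and $\Delta=x/2$.

For (ii), let $n=\lceil4C^3\rceil$, and let $g$ indicate that the first $n$ samples of every arm in $S$ are zero. This event has probability at least $(C(n+1))^{-K}$. Given it, each $b\in S$ has posterior mean at most $C^2/(n+2)\le1/(4C)$, while each $j\notin S$ keeps its prior mean, which is at least $1/(2C)$. Hence $\E[(\mu_j-\mu_b)g]\ge(C(n+1))^{-K}/(4C)$, and (ii) holds with $k=O(C^3+K\log(2C))$.

Both bounds are linear in the prior, and the test does not depend on it. They therefore pass to mixtures, and Theorem~\ref{thm:private} applies.
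\end{proof}

The cost of incentives is thus additive and polynomial in $K$, as \citet{SS} obtain for a known product prior. Here the priors may be correlated, may differ from agent to agent, and are unknown to the mechanism, as is $C$.

\section{Conclusion}

In the classical model of incentivized exploration, knowing the prior shortens exploration by at most a polynomial in the number of arms, the tailored exploration time and the inverse of the incentive slack. For regular priors it does not affect which arms can be explored or the long-run welfare. Neither conclusion needs agents to be uncertain about when they arrive, or to settle for approximate best responses.

Several questions remain. Our mechanism asks agents to reason exactly about exponentially unlikely events, and we do not know whether a polynomial guarantee is possible without this. The degree of our polynomial is surely far from optimal. We have not shown that the constant $C_P$ in Theorem~\ref{thm:welfare} is polynomial in $K$ and $\kappa(P)$, since our bound also depends on how often, and by how much, each contender is best. Finally, it would be interesting to extend the cold start to the drifting beliefs of \citet{RBR}.

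\appendix
\section{Additional Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Suppose that $\E[\mu_j\mid\mu_S]\le\mu_q$ almost surely. For any test $g$, the function $\E[g(D^n_S)\mid\mu]$ is nonnegative and depends only on $\mu_S$. Hence
\begin{equation}\label{eq:dom}
\E[(\mu_j-\mu_q)g(D_S^n)]=\E\Bigl[\bigl(\E[\mu_j\mid\mu_S]-\mu_q\bigr)\,\E[g(D^n_S)\mid\mu]\Bigr]\le0.
\end{equation}
If every $j\notin S$ has such a $q$, then $S$ is therefore closed.

Conversely, let $S$ be closed and fix $j\notin S$. For every $n$, the minimax theorem gives
\[
0=\max_g\min_{q\in Q(S)}\E[(\mu_j-\mu_q)g(D^n_S)]=\min_{q\in Q(S)}\E\bigl(\E[\mu_j-\mu_q\mid D^n_S]\bigr)_+.
\]
So the compact set $Q_n$ of those $q$ with $\E[\mu_j-\mu_q\mid D^n_S]\le0$ almost surely is nonempty. Take the tables to be initial segments of one infinite table. Then $Q_{n+1}\subseteq Q_n$ by the tower property, so some $q$ lies in every $Q_n$. The infinite rows in $S$ determine $\mu_S$ almost surely. Martingale convergence and the tower property give $\E[\mu_j-\mu_q\mid\mu_S]\le0$.

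Now take any mechanism, and suppose inductively that only arms of $S$ are played before round $t$. The probability of a given message in round $t$ is then a test $g(D^t_S)$. By \eqref{eq:dom}, after this message no arm outside $S$ is better than the best arm of $S$. So agents who break ties in favor of $S$ never leave it.

Finally, let $P$ be regular and let the message have positive probability. Then $g$ is not identically zero. Every table has positive probability when $\mu\in(0,1)^K$, so $\E[g(D^t_S)\mid\mu]>0$ almost surely. By regularity, $\E[\mu_j\mid\mu_S]<\mu_q$ with positive probability. So \eqref{eq:dom} is strict, and no best response leaves $S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase2}]
(a) Let $\psi(w)=2\sqrt K-2\sum_b\sqrt{w_b}$, which lies in $[0,2\sqrt K]$ on $Q(S)$. Put
\[
F_i(w)=\langle w,L_{i-1}\rangle+\sqrt i\,\psi(w),\qquad F_i^+(w)=F_i(w)+\langle w,z_i\rangle.
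\]
The minimizer $w_i$ of $F_i$ has positive coordinates. For every $w\in Q(S)$, first-order optimality and $z_i\ge0$ give
\[
F_i(w)-F_i(w_i)\ge\sqrt i\sum_b\frac{(\sqrt{w_{i,b}}-\sqrt{w_b})^2}{\sqrt{w_{i,b}}},\qquad
\langle w_i-w,z_i\rangle\le\sum_b2\sqrt{w_{i,b}}\,(\sqrt{w_{i,b}}-\sqrt{w_b})\,z_i(b).
\]
Completing the square in each coordinate,
\[
\langle w_i,z_i\rangle\le\min F_i^+-\min F_i+i^{-1/2}\sum_bw_{i,b}^{3/2}z_i(b)^2.
\]
We also have $\min F_1\ge0$, $\min F_i^+\le\min F_{i+1}$ and $\min F_n^+\le L_n(a)+2\sqrt{Kn}$. Summing over $i$,
\[
\sum_{i\le n}\langle w_i,z_i\rangle-L_n(a)\le2\sqrt{Kn}+\sum_{i\le n}i^{-1/2}\sum_bw_{i,b}^{3/2}z_i(b)^2.
\]
The vectors $y_i$ are fixed by the conditioning. Given the past, $z_i(b)$ has mean $1-y_i(b)$ and second moment at most $1/p_i(b)\le2/w_{i,b}$. The last sum therefore has expectation at most $\sum_{i\le n}2\sqrt{K/i}\le4\sqrt{Kn}$. Drawing from $p_i$ in place of $w_i$ costs at most $\sum_{i\le n}\varepsilon_i\le2\sqrt{Kn}$.

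(b) Let $\delta=N^{-1/3}$ and $n=i-1\ge4K$. By Lemma~\ref{lem:indep} and Hoeffding's inequality, given $S$, the event that $|\hmu_a-\mu_a|\le\delta$ for all $a\in S$ fails with probability at most $2Ke^{-2N^{1/3}}\le K\delta$. On this event, condition on $\mu$, the pure strategies and Phase I.

Whether or not the agent in round $h$ of the phase obeys $a$, the mean $\bar y_h(a)$ of $y_h(a)$ lies in $[\mu_a-2\delta,\mu_a]$. The process
\[
W_n(a)=L_n(a)-\sum_{h\le n}(1-\bar y_h(a))
\]
is a martingale with $\E W_n(a)^2\le nK/\varepsilon_n=K^{1/2}n^{3/2}$. Hence $\E\|W_n\|_\infty\le(Kn)^{3/4}$.

Let $a^*$ be a best arm of $S$. Comparing $w_i$ with the point mass on $a^*$ in the definition of $w_i$ gives $\langle w_i,L_n\rangle-L_n(a^*)\le2\sqrt{Ki}$. It follows that
\[
n\bigl(\mu_{a^*}-\mu_{w_i}\bigr)\le2\delta n+2\|W_n\|_\infty+2\sqrt{Ki}.
\]
Take expectations, divide by $n$, and add $\varepsilon_i$ for the uniform component. This yields
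\[
\E[\mu_{a^*}-\mu_{I_i}]\le2\delta+2(K^3/n)^{1/4}+4\sqrt{K/n}\le2\delta+6(K^3/n)^{1/4}.
\]
Adding the failure probability, and using $K+2\le2K$, gives $e_i$.

(c) Let $E_a$ be the event that $\mu_a$ exceeds all other means in $S$ by at least $\Delta$. For $b\in S\setminus\{a\}$, checking the four cases shows that
\[
(\mu_a-\mu_b)\one[I_i=a]\ \ge\ \Delta\,\one[E_a]-\Bigl(\max_{c\in S}\mu_c-\mu_{I_i}\Bigr).
\]
By Lemma~\ref{lem:indep}, $S$ is independent of $\mu$. By (b), the left side therefore has conditional expectation at least $\alpha\Delta-e_i$ given $S$. The hypotheses on $N$ and $i$ give $e_i\le0.9\,\alpha\Delta$, so this is positive.
\end{proof}

\end{document}
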